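\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\DD}{\mathcal D}
\newcommand{\RR}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\dW}{d\mathcal W}
\newcommand{\TT}{\mathcal T}
\newcommand{\II}{\mathcal I}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}

\title[Global existence and blow-up for the stochastic Euler equations]
{Global existence and finite time blow-up for the stochastic Euler equations with multiplicative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that smooth pathwise solutions of the stochastic Euler equations in a bounded planar domain are global for noises of linear growth whose curl is a H\"older multiple of the vorticity plus a H\"older remainder. This contains the additive and linear multiplicative cases of Glatt-Holtz and Vicol, and covers noises of any negative order. At order zero the conclusion fails. We construct a linear noise, smooth in time and bounded on every $W^{k,p}$ with $k\ge0$ and $1<p<\infty$, for which a smooth two-dimensional solution blows up with probability close to one. In three dimensions we compute the exact probability of global existence under linear multiplicative noise.
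\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the lifespan of smooth solutions of the stochastic Euler equations
\begin{equation}\label{eq:E}
du+(u\cdot\nabla u+\nabla\pi)\,dt=\sigma(t,u)\,\dW,\qquad \nabla\cdot u=0,\qquad u|_{\partial\DD}\cdot n=0 .
\end{equation}
The domain $\DD\subset\RR^d$ is smooth, bounded and simply connected, and $\sigma\,\dW=\sum_k\sigma_k\,dW_k$ with independent Brownian motions $W_k$. Unless stated otherwise $d=2$, and $w=\curl u$ is the vorticity.

Glatt-Holtz and Vicol \cite{GV} constructed unique maximal pathwise solutions of \eqref{eq:E} in $W^{m,p}$ for a large class of Lipschitz coefficients $\sigma$. In two dimensions they showed that these solutions are global if the noise is additive (see also \cite{BF,MV}), or if it is $\alpha u\,dW$ with a constant $\alpha$. In both cases a substitution removes the stochastic integral. They left the case of a general Lipschitz noise open \cite[Remark 4.7]{GV}.

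Global well-posedness has since been proved for transport noise, which preserves $\|w\|_{L^\infty}$ \cite{BFM,LC}, and for superlinear noises designed to dominate the nonlinearity \cite{BMX}. For general multiplicative noise there are global martingale solutions in $W^{1,q}$ \cite{BP,Be}, a class in which uniqueness is not known. Karlsen, Tang and Wang \cite[Section 8.3]{KTW} recently pointed out that even for linear nonlocal noise there is neither a proof of global existence nor an example of blow-up. For the related deterministic equation with a Riesz transform forcing, ill-posedness in $L^\infty$ is known \cite{EM,ES}.

We prove three results. The first is that a two-dimensional solution continues as long as $\curl\sigma=aw+b$ with $a,b\in L^2_tC^\delta_x$ for some $\delta>0$. This contains both two-dimensional theorems of \cite{GV}. It also gives global existence for linear noise with spatially varying scalar coefficients, for functionals of the solution, and for noises of linear growth that gain any fraction of a derivative.

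The second result answers the question of \cite{GV} in the negative. There is a linear noise $\TT(t)u\,dW$, satisfying the hypotheses of \cite{GV} for all $m$ and $p$ with global Lipschitz constants, under which smooth data blow up. Hence the gain of regularity in the first result cannot be dropped. We also give a time-independent nonlinear example. These coefficients are nonlocal and built for the purpose. We do not settle the special case of Nemytskii coefficients $g(u)$.

The third result is elementary. For the noise $\alpha u\,dW$ in three dimensions, it replaces the lower bound of \cite{GV} on the probability of global existence by an identity.

For global existence, the difficulty is to bound a stochastic integral along all particle paths at once, with no control on the regularity of the flow map. We use only that $u$ is H\"older continuous with exponent near one. Over a short time every path then stays close to one of polynomially many adapted reference paths, and a dyadic argument transfers estimates from these to all paths. The argument is in the spirit of Davie's chaining \cite{Da}.

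The blow-up alternates two mechanisms. First, the unforced flow compresses the vorticity into a long thin front near a hyperbolic point on the boundary. This is the scenario of Kiselev and \v Sver\'ak \cite{KS}, with the strain supplied by many scales as in \cite{BL}. Second, the noise reads the jump across a long piece of the front and writes a much larger jump on a short piece. Such an operator has small norm in every Sobolev space with $p<\infty$. The use of successive stages, each faster than the last, is familiar from \cite{CM}.

The new jump must have the right sign, whereas an It\^o integral has mean zero. We arrange for the written amplitude to be proportional to $1-Z$, where $Z$ is a product martingale that starts at $1$ and is very likely to end near $0$. This is a linear version of the gambler's doubling strategy.

Sections \ref{sec:prelim} and \ref{sec:noise} fix the setting and the noise structures, and Section \ref{sec:results} states the results. Section \ref{sec:apriori} contains estimates along particle paths. The three results are proved in Sections \ref{sec:global}, \ref{sec:blowup} and \ref{sec:3d}. The appendix proves an expansion of the velocity near the hyperbolic point.

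\section{Preliminaries}\label{sec:prelim}

\subsection{Deterministic background}
Let $X_{k,p}$ be the space of divergence-free fields in $W^{k,p}(\DD)$ that are tangent to $\partial\DD$, and let $P$ be the Leray projector. Put $\nabla^\perp=(\partial_2,-\partial_1)$ and $\curl u=\nabla^\perp\cdot u$. The velocity with vorticity $w$ is $V[w]=\nabla^\perp\Delta^{-1}w$, where $\Delta$ is the Dirichlet Laplacian. We use the classical bounds
\begin{gather}
\|V[w]\|_{W^{k,p}}\le C\|w\|_{W^{k-1,p}},\qquad \|V[w]\|_{C^{1,\delta}}\le C\|w\|_{C^\delta},\label{eq:elliptic}\\
|V[w](x)-V[w](y)|\le C\|w\|_{L^\infty}|x-y|\,\bigl(1+\bigl|\log|x-y|\bigr|\bigr),\label{eq:loglip}
\end{gather}
valid for $k\ge0$, $1<p<\infty$ and $0<\delta<1$.

\subsection{Pathwise solutions}
Fix a stochastic basis, $p\ge2$, an integer $m>d/p+1$, and an $\mathcal F_0$-measurable $u_0\in X_{m,p}$. Norms of $\sigma=(\sigma_k)_k$ and of similar sequences are those of $\ell^2$-valued functions.

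A \emph{local solution} is a pair $(u,\tau)$, where $\tau>0$ is a stopping time, $u(\cdot\wedge\tau)$ is adapted and continuous in $X_{m,p}$, and $du+P(u\cdot\nabla u)\,dt=P\sigma\,\dW$ on $[0,\tau]$. A \emph{maximal solution} $(u,\xi)$ is a local solution up to each of a sequence of stopping times increasing to $\xi$, such that
\begin{equation}\label{eq:max}
\sup_{t<\xi}\|u(t)\|_{W^{1,\infty}}=\infty\quad\text{on }\{\xi<\infty\}.
\end{equation}
It is \emph{global} if $\xi=\infty$ almost surely.

We call $\sigma$ \emph{admissible} if it satisfies conditions (3.1)--(3.3) of \cite{GV}. That is, for some increasing function $\Phi$ and for $(k,q)=(0,p)$, $(m-1,p)$, $(m,p)$, $(m+1,p)$, $(m+5,2)$, the map $\sigma$ is continuous from $[0,\infty)\times W^{k,q}$ to $W^{k,q}$ with
\[
\|\sigma(t,u)\|_{W^{k,q}}\le\Phi(\|u\|_{L^\infty})(1+\|u\|_{W^{k,q}}),
\]
and for the first three pairs
\[
\|\sigma(t,u)-\sigma(t,v)\|_{W^{k,q}}\le\Phi(\|u\|_{L^\infty}+\|v\|_{L^\infty})\|u-v\|_{W^{k,q}} .
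\]
By \cite[Theorem 4.3]{GV}, for admissible $\sigma$ and $d=2,3$ there is a unique maximal solution.

Uniqueness alone needs less. Local solutions are Lipschitz in $x$. Hence the $L^2$ estimate for a difference gives pathwise uniqueness whenever $\sigma$, possibly random, is uniformly Lipschitz on bounded subsets of $L^2$.

\section{Noise structures and examples}\label{sec:noise}

\subsection{Abstract conditions}
For global existence we assume that there are $q\in[2,\infty)$, $\delta\in(0,1)$, a constant $C_0$, an increasing function $\Phi$, and measurable maps $a,b$ such that, for all $t\ge0$ and $u\in X_{m,p}$,
\begin{gather}
\|\curl\sigma(t,u)\|_{L^q}\le C_0(1+\|w\|_{L^q}),\label{eq:H1}\\
\curl\sigma(t,u)=a(t,u)\,w+b(t,u),\qquad \|a(t,u)\|_{C^\delta}+\|b(t,u)\|_{C^\delta}\le\Phi(\|w\|_{L^q}).\label{eq:H2}
\end{gather}

\subsection{Examples}
\subsubsection*{Affine noise with variable coefficients}
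Let $\sigma_k(u)=\alpha_k(x)u+\alpha_k'(x)u^\perp+f_k(x)$, where $u^\perp=(u_2,-u_1)$ and $\alpha,\alpha',f$ are smooth and $\ell^2$-valued. Then
\[
\curl\sigma_k(u)=\alpha_kw+u\cdot(\nabla^\perp\alpha_k+\nabla\alpha'_k)+\curl f_k ,
\]
so \eqref{eq:H1}--\eqref{eq:H2} hold with $q=4$ and $\delta=1/2$.

\subsubsection*{Noise of negative order}
Suppose that, for some $s>0$ and some $q\ge2$ with $sq>2$,
\begin{equation}\label{eq:order}
\|\sigma(t,u)\|_{W^{1+s,q}}\le C(1+\|u\|_{W^{1,q}}).
\end{equation}
By the Sobolev embedding, \eqref{eq:H1}--\eqref{eq:H2} hold with $a=0$. This includes the functionals $\sigma_k(u)=f_k(u)\alpha_k(t,x)$ of \cite[Section 3.2]{GV}. It also includes $\sigma(u)=\mathcal Kg(u)$, where $g$ is Lipschitz and $\mathcal K:W^{1,q}\to W^{1+s,q}$ is linear and bounded.

\section{Main results}\label{sec:results}

The first two theorems apply to any maximal solution along which $\sigma$, possibly random, is predictable and belongs to $L^2_{loc}([0,\xi);W^{m,p})$. In particular they apply to the solutions of \cite{GV}.

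\begin{theorem}[\bf Continuation criterion]\label{thm:crit}
Let $d=2$ and $\delta\in(0,1)$, and let $(u,\xi)$ be a maximal solution. Suppose that $\curl\sigma=aw+b$ on $[0,\xi)$, where $a,b$ are predictable $\ell^2$-valued random fields. Then
\[
\int_0^\xi\bigl(\|a\|_{C^\delta}^2+\|b\|_{C^\delta}^2\bigr)\,dt=\infty\quad\text{almost surely on }\{\xi<\infty\}.
\]
\end{theorem}

Taking $a=0$ gives \cite[Theorem 4.4]{GV}. Taking $a$ constant and $b=0$ gives \cite[Theorem 4.6(i)]{GV}.

\begin{theorem}[\bf Global existence in 2D]\label{thm:global}
If $d=2$ and \eqref{eq:H1}--\eqref{eq:H2} hold, then every maximal solution is global. In particular, if $\sigma$ is also admissible, then \eqref{eq:E} has a unique global pathwise solution for every $u_0$.
\end{theorem}

\begin{theorem}[\bf Blow-up in 2D]\label{thm:blowup}
Let $\DD\subset\RR^2$ have an axis of symmetry, and let $\epsilon>0$. There is a deterministic $u_0\in C^\infty(\overline\DD)\cap X_{0,2}$ for which the following hold, with a single Brownian motion and for all $p\ge2$ and $m>2/p+1$.
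\begin{itemize}
\item[(i)] There are $t_*\in(0,\epsilon)$ and finite rank linear operators $\TT(t)$, vanishing for $t\notin(0,t_*)$, with
\begin{equation}\label{eq:Tsmooth}
\TT\in C^\infty\bigl(\RR;\mathcal L(W^{k,q},X_{k,q})\bigr)\quad\text{for all }k\ge0,\ 1<q<\infty,
\end{equation}
such that the maximal solution for the admissible noise $\sigma(t,u)=\TT(t)u$ satisfies
\[
\Prb\Bigl(\xi=t_*,\ \limsup_{t\uparrow\xi}\|w(t)\|_{L^\infty}=\infty\Bigr)\ge1-\epsilon .
\]
\item[(ii)] There is a time-independent $\sigma$ satisfying, for all $k\ge0$ and $1<q<\infty$,
\begin{equation}\label{eq:tame}
\begin{gathered}
\|\sigma(u)\|_{W^{k,q}}\le C_{k,q}\|u\|_{W^{k,q}},\\
\|\sigma(u)-\sigma(v)\|_{W^{k,q}}\le C_{k,q}\bigl(\|u-v\|_{W^{k,q}}+\|v\|_{W^{k,q}}\|u-v\|_{L^1}\bigr),
\end{gathered}
\end{equation}
such that local solutions from $u_0$ exist and are unique, and every local solution $(u,\tau)$ has $\Prb(\tau<\epsilon)\ge1-\epsilon$.
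\end{itemize}
\end{theorem}

\begin{remark}
If \eqref{eq:order} holds for all $q\in[2,\infty)$ with some $s>0$, solutions are global. Part (i) shows that this is false for $s=0$. The operators in (i) satisfy $\TT(t)^2=0$, so the It\^o and Stratonovich equations coincide. The coefficient in (ii) obeys tame estimates of the type satisfied by composition operators, but we do not claim that it is admissible. Nemytskii noise, and the time-independent pseudo-differential noise of \cite{KTW}, remain open in general.
\end{remark}

\begin{theorem}[\bf Linear multiplicative noise in 3D]\label{thm:3d}
Let $d=3$ and $\sigma\,\dW=\alpha u\,dW$ with $\alpha\neq0$. Let $T_*\in(0,\infty]$ be the lifespan of the deterministic Euler solution with datum $u_0$. Then, with $C=C(m,p,\DD)$,
\[
\Prb(\xi=\infty\mid\mathcal F_0)=\exp\Bigl(-\frac{2}{\alpha^2T_*}\Bigr)\ge\exp\Bigl(-\frac{C\|u_0\|_{W^{m,p}}}{\alpha^2}\Bigr).
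\]
\end{theorem}

Thus the smallness threshold in \cite[Theorem 4.6(ii)]{GV} may be taken to be $\alpha^2/(CR^{1/4})$. Since $T_*(\lambda u_0)=T_*(u_0)/\lambda$, the dependence on $\alpha$ is optimal unless all deterministic solutions in $\DD$ are global.

\section{A priori estimates}\label{sec:apriori}

Before time $\xi$ the velocity is $C^1$ in $x$, so it generates an adapted, area-preserving flow $\gamma_t(x)$ of $\DD$. By conditioning on events in $\mathcal F_0$, we assume in this section and the next that $\|u_0\|_{W^{m,p}}$ is bounded by a constant. Write $g=\curl\sigma$. The first two lemmas hold equally for local solutions.

\begin{lemma}\label{lem:lagr}
For each $x\in\DD$, the process $y_t(x)=w(t,\gamma_t(x))$ satisfies $dy_t=g(t,\gamma_t(x))\,\dW$ on $[0,\xi)$.
\end{lemma}

\begin{proof}
After stopping, $\|u\|_{W^{m,p}}$ and $\int\|\sigma\|_{W^{m,p}}^2dt$ are bounded and $\gamma_t=\gamma_t(x)$ stays away from $\partial\DD$. Test $dw+u\cdot\nabla w\,dt=g\,\dW$ against a mollifier $\rho_\varepsilon(\gamma_t-\cdot)$. Since $\nabla\cdot u=0$,
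\[
d(w*\rho_\varepsilon)(\gamma_t)=\int\bigl(w(z)-w(\gamma_t)\bigr)\bigl(u(\gamma_t)-u(z)\bigr)\cdot\nabla\rho_\varepsilon(\gamma_t-z)\,dz\,dt+(g*\rho_\varepsilon)(\gamma_t)\,\dW .
\]
The field $u$ is Lipschitz, and $w$ and $g$ are H\"older continuous because $m-1>2/p$. We may therefore let $\varepsilon\to0$.
\end{proof}

\begin{lemma}\label{lem:Lq}
Under \eqref{eq:H1}, $\ \E\sup_{t<\xi\wedge T}\|w\|_{L^q}^q\le C(q,C_0,T)\,(1+\E\|w_0\|_{L^q}^q)$.
\end{lemma}

\begin{proof}
Let $\tau$ be a localizing time up to which $\|w\|_{L^q}$ is bounded. Apply the Burkholder--Davis--Gundy and H\"older inequalities to $y_t(x)$ and integrate in $x$. As the flow preserves area, for $t\le T$ we get
\[
\E\sup_{s\le t\wedge\tau}\|w\|_{L^q}^q\le C\E\|w_0\|_{L^q}^q+C\E\int_0^{t\wedge\tau}(1+\|w\|_{L^q}^q)\,ds .
\]
Now use Gr\"onwall's lemma and monotone convergence.
\end{proof}

Suppose that $g=aw+b$. For an adapted path $\gamma$ in $\overline\DD$ and a stopping time $s$, define the $2\times2$ matrix $\Pi^\gamma_{s,t}$ by
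\[
d\Pi^\gamma_{s,t}=\sum_k\Gamma_k(t,\gamma_t)\,\Pi^\gamma_{s,t}\,dW_k,\qquad \Pi^\gamma_{s,s}=\Id,\qquad \Gamma_k=\begin{pmatrix}a_k&b_k\\0&0\end{pmatrix}.
\]
These matrices multiply over consecutive time intervals. By Lemma \ref{lem:lagr},
\begin{equation}\label{eq:rep}
(y_t(x),1)^{T}=\Pi^{\gamma(x)}_{0,t}\,(w_0(x),1)^{T}.
\end{equation}
We write $|\cdot|$ for the operator norm and put $M=\|a\|_{C^\delta}^2+\|b\|_{C^\delta}^2$.

\begin{lemma}\label{lem:prop}
Let $s\le s'\le\xi$ be stopping times with $\int_s^{s'}M\,dt\le r$, where $0<r\le R$ are constants. Let $\gamma,\gamma'$ be adapted paths, and suppose that $|\gamma-\gamma'|\le\varepsilon$ throughout $[s,s')$ on an event $E\in\mathcal F_s$. Then for $k\ge2$, with $C=C(k,R)$,
\[
\Bigl\|\sup_{s\le t\le s'}|\Pi^\gamma_{s,t}-\Id|\Bigr\|_{L^k(\Omega)}\le Cr^{1/2},\qquad
\Bigl\|1_E\sup_{s\le t\le s'}|\Pi^\gamma_{s,t}-\Pi^{\gamma'}_{s,t}|\Bigr\|_{L^k(\Omega)}\le Cr^{1/2}\varepsilon^\delta .
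\]
\end{lemma}

\begin{proof}
We may use Euclidean matrix norms. By It\^o's formula, $|\Pi^\gamma|^k\exp(-C\int_s^t M)$ is a supermartingale. Doob's inequality then bounds $\E\sup|\Pi^\gamma|^k$, and the first estimate follows from the Burkholder--Davis--Gundy inequality.

Let $\Delta=1_E(\Pi^\gamma-\Pi^{\gamma'})$. The drift of $|\Delta|^k$ is at most
\[
CM\bigl(|\Delta|^k+\varepsilon^{2\delta}|\Pi^{\gamma'}|^2|\Delta|^{k-2}\bigr)\le C\frac Mr\Bigl(|\Delta|^k+\bigl(r^{1/2}\varepsilon^\delta|\Pi^{\gamma'}|\bigr)^k\Bigr).
\]
Multiply $|\Delta|^k$ by $\exp(-Cr^{-1}\int_s^t M)$, take expectations, and apply Doob's inequality.
\end{proof}

\section{Global existence in the two-dimensional case}\label{sec:global}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Put $\eta=\delta/2$ and
\[
\Theta_0(t)=\int_0^t(1+M)\,ds,\qquad \Theta(t)=\Theta_0(t)+\int_0^t\|u\|_{C^{1-\eta}}\,ds .
\]
By \eqref{eq:max}, it suffices to show that $\sup_{t<\xi}\|u\|_{W^{1,\infty}}<\infty$ almost surely on $\{\Theta_0(\xi)<\infty\}$.

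\smallskip\noindent\emph{Step 1: $L^q$ bounds.}
Stop when $\Theta_0$ reaches a given level. By \eqref{eq:rep} and Lemma \ref{lem:prop},
\[
\E\sup_t\|w\|_{L^q}^q\le\int_\DD\E\sup_t|y_t(x)|^q\,dx<\infty
\]
for every $q<\infty$. Take $q=2/\eta$ and use \eqref{eq:elliptic} and Morrey's inequality. It follows that $\Theta(\xi)<\infty$ almost surely on $\{\Theta_0(\xi)<\infty\}$.

Let $s(\lambda)=\inf\{t<\xi:\Theta(t)\ge\lambda\}\wedge\xi$. Fix an integer $R$ and put $\tau=s(R)$. It remains to bound $\|u\|_{W^{1,\infty}}$ on $[0,\tau)$. Particle paths extend continuously to $[0,\tau]$, since their speed is integrable.

\smallskip\noindent\emph{Step 2: reference paths.}
A dyadic interval $I=[\lambda,\lambda+2^{-n}]\subset[0,R]$ has \emph{level} $n$. It corresponds to the time interval $[s(\lambda),s(\lambda+2^{-n})]$. We write $\Pi^\gamma_I$ for the matrix over this time interval, and $\gamma(I)$ for the position of $\gamma$ at its start.

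We use the metric $\rho(x,x')=|x-x'|^\eta$. Two particle paths satisfy $|\frac d{dt}\rho(\gamma,\gamma')|\le\dot\Theta$. Hence
\begin{equation}\label{eq:sep}
\rho(\gamma,\gamma')\text{ changes by at most $2^{-n}$ over an interval of level $n$.}
\end{equation}
Let $\mathcal N_n\subset\DD$ be a $2^{-n}$-net for $\rho$ with at most $C2^{2n/\eta}$ points. For $I$ of level $n$ and $z\in\mathcal N_n$, let $\gamma^{I,z}$ be the particle path with $\gamma^{I,z}(I)=z$. It is adapted. Put $\Pi_{I,z}=\Pi_I^{\gamma^{I,z}}$.

We claim that there is an almost surely finite $n_0\ge8$ with the following property. Let $I$ have level $n\ge n_0$, let $I'$ be either half of $I$, and let $z\in\mathcal N_n$ and $z'\in\mathcal N_{n+1}$. Then
\begin{gather}
|\Pi_{I,z}-\Id|\le2^{-n/4},\label{eq:net1}\\
\bigl|\Pi_{I'}^{\gamma^{I,z}}-\Pi_{I',z'}\bigr|\le4^{-n}\quad\text{if }\rho\bigl(\gamma^{I,z}(I'),z'\bigr)\le3\cdot2^{-n}.\label{eq:net2}
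\end{gather}
Indeed, the condition in \eqref{eq:net2} is measurable at the start of $I'$. When it holds, \eqref{eq:sep} allows us to apply Lemma \ref{lem:prop} with $r=2^{-n}$ and $\varepsilon^\delta=16\cdot4^{-n}$. So each of these inequalities fails with probability at most $C_k2^{-nk/4}$, for every $k$. There are at most $C2^{Cn}$ of them at level $n$, and the Borel--Cantelli lemma proves the claim.

\smallskip\noindent\emph{Step 3: the vorticity is bounded.}
Fix $x\in\DD$ and let $\gamma=\gamma(x)$. For $I$ of level $n$, let $z(I)$ be a point of $\mathcal N_n$ nearest to $\gamma(I)$, chosen measurably. Define
\[
e_n=\max_{I\text{ of level }n}|\Pi^\gamma_I-\Pi_{I,z(I)}| .
\]
The same Borel--Cantelli argument gives $e_n\le4^{-n}$ for $n$ beyond a random threshold, which may depend on $x$. We remove this dependence by showing, by downward induction, that
\begin{equation}\label{eq:en}
e_n\le12\cdot4^{-n}\quad\text{for all }n\ge n_0 .
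\end{equation}

Assume that $n\ge n_0$ and $e_{n+1}\le3\cdot4^{-n}$. Let $I$ have level $n$, let $z=z(I)$, and let $I'$ be a half of $I$. By \eqref{eq:sep}, $\rho(\gamma^{I,z}(I'),z(I'))\le2\cdot2^{-n}+2^{-n-1}$, so \eqref{eq:net2} applies with $z'=z(I')$. Therefore
\[
\bigl|\Pi^\gamma_{I'}-\Pi^{\gamma^{I,z}}_{I'}\bigr|\le e_{n+1}+4^{-n}\le4\cdot4^{-n}.
\]
Both matrices are within $3\cdot4^{-n}$ of $\Pi_{I',z(I')}$, so by \eqref{eq:net1} their norms are at most $3/2$. Multiplying over the two halves gives $e_n\le2\cdot\frac32\cdot4\cdot4^{-n}$, which is \eqref{eq:en}.

By \eqref{eq:net1} and \eqref{eq:en}, $|\Pi^\gamma_I|\le1+2^{1-n/4}$ at every level $n\ge n_0$. For dyadic $\lambda\le R$, the interval $[0,\lambda]$ is a union of at most $R2^{n_0}$ intervals of level $n_0$ and at most one interval of each higher level. Hence
\[
|\Pi^\gamma_{0,s(\lambda)}|\le C\,2^{R2^{n_0}},
\]
and the right side does not depend on $x$. Apply this to a countable dense set of points $x$. By \eqref{eq:rep} and the continuity of $w$, we get $\sup_{t<\tau}\|w\|_{L^\infty}<\infty$ almost surely.

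\smallskip\noindent\emph{Step 4: the vorticity is H\"older continuous.}
By Step 3 we may stop once more and assume that $\|w\|_{L^\infty}$ is bounded by a constant on $[0,\tau)$. Note that $\tau\le R$. By \eqref{eq:loglip}, the maps $\gamma_t$ and $\gamma_t^{-1}$ are then H\"older continuous, with a deterministic exponent and constant. Since $w_0$ is H\"older continuous, \eqref{eq:rep} and Lemma \ref{lem:prop} give $\theta\in(0,1)$ such that, for all $k\ge2$,
\[
\E\sup_{t<\tau}\iint_{\DD\times\DD}\frac{|y_t(x)-y_t(x')|^k}{|x-x'|^{k\theta}}\,dx\,dx'<\infty .
\]
Take $k>4/\theta$. The embedding $W^{\theta-2/k,k}\subset C^{\theta-4/k}$ bounds a H\"older norm of $y_t$ uniformly on $[0,\tau)$. The same then holds for $w(t)=y_t\circ\gamma_t^{-1}$, and \eqref{eq:elliptic} bounds $\|u\|_{W^{1,\infty}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
By Lemma \ref{lem:Lq} and \eqref{eq:H2}, $\sup_{t<\xi\wedge T}M<\infty$ almost surely for each $T$. Apply Theorem \ref{thm:crit}.
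\end{proof}

\section{Blow-up in the two-dimensional case}\label{sec:blowup}

\subsection{Stretching by the unforced flow}
Let $\Psi$ be a conformal map of $\{x_2>0\}$ onto $\DD$ that carries the reflection $x_1\mapsto-x_1$ to the symmetry of $\DD$. The Jacobian $J=|\Psi'|^2$ is smooth and positive up to $\{x_2=0\}$. In this section $x$ denotes the conformal coordinate, and a scalar function $f$ on $\DD$ is identified with $f\circ\Psi$. \emph{Odd} means odd in $x_1$.

In these coordinates particles move with velocity $v=J^{-1}\nabla^\perp\psi$, where $\Delta\psi=Jw$ and $\psi=0$ on $\{x_2=0\}$. If $w$ is odd, the half of $\DD$ corresponding to $Q=\{x_1>0,\ x_2\ge0\}$ is invariant. A point of $Q$ has \emph{depth} $\log_2(1/x_1)$ and \emph{slope} $\kappa=x_2/x_1$. We define the wedges
\[
S(n,n';h)=\{x\in Q:\ 2^{-n'}\le x_1\le2^{-n},\ \kappa\le2^h\}.
\]

The next lemma is a variant of the key lemmas of \cite{KS,Zl}. It is proved in the appendix.

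\begin{lemma}\label{lem:key}
Let $w$ be bounded and odd, and put
\[
\II(r)=\frac4\pi\int_{Q\cap\{r<|y|<1\}}\frac{y_1y_2}{|y|^4}\,w(y)\,dy .
\]
For $x\in Q$ with $|x|\le1/8$, and with $C=C(\DD)$,
\[
|v_1+x_1\II(|x|)|\le C\|w\|_{L^\infty}\,x_1\log(2+\kappa),\qquad |v_2-x_2\II(|x|)|\le C\|w\|_{L^\infty}|x| .
\]
\end{lemma}

We first show that a dominant wedge of constant vorticity quickly becomes deeper and taller.

\begin{lemma}[\bf Stretching]\label{lem:stretch}
There are $\mu,\nu\in(0,1)$ and an integer $C_*\ge10$, depending only on $\DD$, with the following property. Let $n\ge20$, $h\ge1$, $N\ge C_*h$ and $B>0$. Let $w$ be the vorticity of a solution of the unforced Euler equations, and assume that $w$ is odd. Suppose that $w(0)=B$ on $S(n,n+N;1)$, and that $w(0)=w'+w''$ on $Q$ with
\[
0\le w'\le2B,\qquad \supp w'\subset\{|x|\le2^{8-n}\},\qquad |w''|\le\frac B{n+N}.
\]
Then $w(t)=B$ on $S(n+C_*h,\,n+(1+\nu)N;\,h)$ whenever $\mu/2\le Bt\le\mu$.
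\end{lemma}

\begin{proof}
By rescaling time we may take $B=1$, so that $\|w\|_{L^\infty}\le3$. Transport $w'$ and $w''$ by the flow. Put $\lambda(r)=\log_2(1/r)-n$, and consider only radii with $\lambda(r)\le2N$.

The contribution of $w''$ to $\II(r)$ is $O(1)$. The support of $w'$ keeps its area in $\DD$, which is $O(4^{-n})$. So the part of $w'$ in $\{|y|>2^{-n}\}$ also contributes $O(1)$. Thus
\begin{equation}\label{eq:I1}
-C\le\II(r)\le C(1+\lambda(r)_+).
\end{equation}
Along a particle path write $\lambda=\lambda(x_1)$. By Lemma \ref{lem:key},
\begin{equation}\label{eq:ode}
\dot\lambda\log2=\II(|x|)+O(\log(2+\kappa)),\qquad \dot\kappa=2\kappa\,\II(|x|)+O\bigl((1+\kappa)\log(2+\kappa)\bigr).
\end{equation}

In $S(n,n+N;1)$ these give $-C\le\dot\lambda\le C(1+\lambda)$ and $\dot\kappa\ge-C$. If $\mu$ is small, it follows that a particle in $S(n+1,n+N-1;0)$ at a time $t\le\mu$ has been in $S(n,n+N;1)$ since time $0$. Hence $w=1$ and $w'\ge1/2$ on the smaller wedge. Integrating over that wedge, we obtain for $t\le\mu$
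\begin{equation}\label{eq:I2}
\II(r)\ge c\min(\lambda(r),N)-C .
\end{equation}

Next consider $\Sigma=\{C_*h/2\le\lambda\le2N,\ \kappa\le2^{h+1}\}$. There $|x|\le1/8$ and $\lambda-h-2\le\lambda(|x|)\le\lambda$. For all large $C_*$, \eqref{eq:I1}--\eqref{eq:I2} give in $\Sigma$
\[
c'\min(\lambda,N)\le\dot\lambda\le C'\lambda,\qquad \frac d{dt}\log_2\kappa\ge\frac{c'C_*h}2\quad\text{if }\kappa\ge1,
\]
with $c'\in(0,1)$ and $C'$ independent of $C_*$ and $\mu$. Decrease $\mu$ so that $e^{C'\mu}<2$. Then take $C_*\ge4/(c'\mu)$ and $\nu=c'\mu/2$.

Follow a point of $S(n+C_*h,n+(1+\nu)N;h)$ backward from a time $t\in[\mu/2,\mu]$. Then $\lambda$ decreases, by a factor less than $2$, and $\max(\kappa,1)$ does not increase. So the path stays in $\Sigma$. While $\log_2\kappa$ is positive it decreases at a rate of at least $2h/\mu$, and therefore $\kappa(0)\le1$. Also $\lambda(0)\le N$, since otherwise $\lambda(t)>N+c'Nt\ge(1+\nu)N$. The particle thus starts in $S(n,n+N;1)$, where $w=1$.
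\end{proof}

\subsection{Construction of the noise}
The construction has stages $j\ge j_0$, where $j_0$ is large. Constants below do not depend on $j$ or $j_0$.

\subsubsection*{Parameters}
Set
\begin{gather*}
H_j=(j+2)j^3,\qquad N_j=\lfloor(1+\nu/2)^j\rfloor,\qquad K_j=16^j,\qquad \ell_j=2^{-3j^2},\\
n_{j_0}=2H_{j_0},\qquad n_{j+1}=n_j+2j+1+C_*H_{j+1},\qquad n_j'=n_j+N_j,\\
A_{j_0}=1,\qquad A_{j+1}=K_jA_j,\qquad t_{j_0}=0,\qquad t_{j+1}=t_j+j\ell_j+\frac{3\mu}{4A_{j+1}} .
\end{gather*}
For large $j_0$ we have $2H_j\le n_j\le Cj^5$, $\ n'_j\le2^j$, $\ A_j\le2^{2j^2}$, and
\begin{equation}\label{eq:room}
C_*H_{j+1}\le N_j-4j-2,\qquad C_*H_{j+1}+N_{j+1}\le(1+\nu)(N_j-4j-2).
\end{equation}
The limit $t_*=\lim t_j$ tends to $0$ as $j_0\to\infty$. Stage $j$ consists of $j$ \emph{slots} of length $\ell_j$ in which the noise acts, followed by a period without noise.

\subsubsection*{Profiles}
Let $\chi$ be smooth, odd and supported in $\{1/2<|s|<2\}$, with $\chi(s)\ge0$ and $\sum_{l\in\mathbb Z}\chi(2^ls)=1$ for $s>0$. Let $\vartheta$ be a smooth function with values in $[0,1]$, equal to $1$ on $[0,2]$ and to $0$ on $[4,\infty)$. Put
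\[
f_{l,h}(x)=\chi(2^lx_1)\,\vartheta(2^{l-h}x_2).
\]
On $Q$ the sum $\sum_{l=n}^{n'}f_{l,h}$ takes values in $[0,1]$, equals $1$ on $S(n,n';h)$, and vanishes outside $S(n-1,n'+1;h+3)$.

\subsubsection*{Test functions}
Monomials are linearly independent. So for each $k$ there is an odd $\phi\in C_c^\infty(\{1<|s|<2\})$ with $\int_0^\infty\phi=1/2$ and $\int_0^\infty s^i\phi=0$ for $1\le i\le k$. All its moments on $\RR$ of order at most $k$ vanish, so its first $k$ antiderivatives are supported in $[-2,2]$.

Choose such functions $\phi_j$ with $k=k_j$, where $k_j\to\infty$ so slowly that $\|\phi_j\|_{C^1}\le j$ for large $j$. Fix $\zeta\in C_c^\infty((1,2))$ with integral $1$, and in stage $j$ put
\[
\varphi_{l,h}(x)=2^{2l-h}\phi_j(2^lx_1)\,\zeta(2^{l-h}x_2).
\]
On $Q\cap\supp\varphi_{l,h}$ the depth lies in $(l-1,l)$ and the slope lies in $(2^{h-1},2^{h+1})$. If $w$ is odd and equals a constant $B$ on this set, then $\int w\varphi_{l,h}\,dx=B$.

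\subsubsection*{The operators}
In stage $j$, for $0\le i\le j$, let
\[
h_i=(j+1-i)j^3,\qquad L_i=\mathbb Z\cap[n_j+2i,\ n_j'-2i].
\]
For $1\le i\le j$ define $\Lambda_{l,i}(u)=\int(\curl u)\,\varphi_{l,h_{i-1}}\,dx$ and
\[
\TT_{j,i}u=V\Bigl[\ \sum_{l\in L_i}\Lambda_{l,i}(u)f_{l,h_i+2}-K_j\sum_{l\in L_j}\Lambda_{l,i}(u)f_{l,2}\Bigr].
\]
The profiles in this formula vanish on the supports of its test functions. Hence $\TT_{j,i}^2=0$.

Fix $\beta\in C_c^\infty((0,1))$ with $\|\beta\|_{L^2}=s_0$, a small absolute constant chosen below. Finally set
\[
\beta_{j,i}(t)=\ell_j^{-1/2}\beta\Bigl(\frac{t-t_j}{\ell_j}-i+1\Bigr),\qquad \TT(t)=\sum_{j\ge j_0}\sum_{i=1}^j\beta_{j,i}(t)\,\TT_{j,i}.
\]

\begin{lemma}\label{lem:T}
The family $\TT$ satisfies \eqref{eq:Tsmooth}. For fixed $k$ and $q$, $\sup_t\|\TT(t)\|_{\mathcal L(W^{k,q})}\to0$ as $j_0\to\infty$.
\end{lemma}

\begin{proof}
For the indices occurring above and $0\le k\le k_j$, we have
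\[
\|f_{l,h}\|_{W^{k-1,q}}\le C\,2^{l(k-1)}2^{(h-2l)/q},\qquad
|\Lambda_{l,i}(u)|\le Cj\,2^{-l(k-1)}2^{(2l-h_{i-1})/q}\|u\|_{W^{k,q}},
\]
with $C=C(k,q,\DD)$. For $k\ge1$ the first bound follows by scaling. The second follows from $k-1$ integrations by parts in $x_1$ and H\"older's inequality. For $k=0$, the first bound uses that the odd function $\chi$ has a compactly supported antiderivative, and in the second we move the curl onto the test function.

The powers of $2^l$ cancel in the product of these bounds. Moreover $h_{i-1}-h_i=j^3$ and $h_i\ge0$. So \eqref{eq:elliptic} gives
\[
\|\TT_{j,i}\|_{\mathcal L(W^{k,q})}\le CjN_jK_j2^{-j^3/q}.
\]
On $[t_j,t_{j+1}]$ the $r$th time derivative of $\TT$ therefore has norm at most
\[
C_{k,q,r}\,j\,2^{5j}\,2^{3j^2(r+1/2)}\,2^{-j^3/q},
\]
which tends to $0$ as $j\to\infty$. The finitely many stages with $k_j<k$ involve only finite rank operators with smooth kernels. Both claims follow.
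\end{proof}

\subsection{Amplification by the noise}
To prove both parts of Theorem \ref{thm:blowup} at once, we allow a random change of time. A \emph{clock} is an adapted Lipschitz process $c$ with $c(0)=0$ and $|\dot c-1|\le1/20$. Fix a clock, and let $(u,\tau)$ be a local solution of
\begin{equation}\label{eq:clock}
du+P(u\cdot\nabla u)\,dt=\TT(c(t))u\,dW
\end{equation}
with odd initial vorticity. The operators $\TT(t)$ commute with the reflection, so $w$ remains odd by uniqueness. Stages and slots now refer to the values of $c$. Put $\hat t_j=c^{-1}(t_j)$.

In stage $j$ consider the martingale
\[
Z(t)=\prod_{i=1}^j\Bigl(1+\int_0^t\beta_{j,i}(c(s))\,dW_s\Bigr).
\]
Let $Z_i$ be its value at the end of slot $i$, with $Z_0=1$. During slot $i$ we have $dZ=Z_{i-1}\beta_{j,i}(c)\,dW$.

Each integral in the product has total quadratic variation in $[s_0^2/2,2s_0^2]$. For all real $y$,
\[
|1+y|^{1/2}\le1+\frac y2-\frac{y^2}8+C|y|^3 .
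\]
Condition on the start of each slot and use the Burkholder--Davis--Gundy inequality for the cubic term. For small $s_0$ this gives
\[
\E|Z_j|^{1/2}\le\varrho^j,\qquad \E Z_j^2\le2^j,\qquad\text{where }\varrho=1-s_0^2/32 .
\]
By the Markov and Doob inequalities, the event
\begin{equation}\label{eq:Ej}
E_j=\Bigl\{\sup_t|Z(t)|\le2^j,\ |Z_j|\le\varrho^j\Bigr\}\quad\text{satisfies}\quad\Prb(E_j^c)\le2^{-j}+\varrho^{j/2}.
\end{equation}

\begin{lemma}[\bf Amplification]\label{lem:amp}
Write $n,n',K$ for $n_j,n_j',K_j$. Suppose that at time $\hat t_j$, for some $B\in(0,2A_j]$,
\begin{equation}\label{eq:state}
w=B\ \text{ on }S(n,n';H_j),\qquad\|w\|_{L^\infty}\le3B .
\end{equation}
Then almost surely on $E_j$ the following holds at the end of the last slot, provided this time is at most $\tau$. There is $B'$ with $|B'/(KB)-1|\le\varrho^j$ such that $w=B'$ on $S(n+2j+1,n'-2j-1;1)$. Moreover $w=w'+w''$ on $Q$, where
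\[
0\le w'\le2B',\qquad\supp w'\subset\{|x|\le2^{7-n-2j}\},\qquad|w''|\le B'/n' .
\]
\end{lemma}

\begin{proof}
Hypothesis \eqref{eq:state} and the value $B$ are measurable at time $\hat t_j$. We work from $\hat t_j$ until the end of the last slot, stopping earlier at $\tau$ or if $\|w\|_{L^\infty}$ reaches $2^{j+4}KB$. This period has length at most $2j\ell_j$. Over it,
\begin{equation}\label{eq:slow}
\int n'\|w\|_{L^\infty}\,dt\le C2^{-j^2+7j}.
\end{equation}
In $S(n-1,n'+1;H_j+1)$, Lemma \ref{lem:key} gives
\begin{equation}\label{eq:vbound}
|v_1|\le Cn'\|w\|_{L^\infty}x_1,\qquad|v_2|\le Cn'\|w\|_{L^\infty}|x| .
\end{equation}
So for a particle that visits $S(n,n';H_j)$ during this period, the depth and $\log_2\max(\kappa,1)$ each vary by less than $1$.

Let $z(t)=\int_{\hat t_j}^t\curl(\TT(c)u)\,dW$. This is a finite combination of the smooth profiles, with continuous coefficients. Pathwise, $w-z$ solves a transport equation with a Lipschitz velocity. Hence along every particle path
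\begin{equation}\label{eq:transport}
\frac d{dt}(w-z)=-v\cdot\nabla z .
\end{equation}

\smallskip\noindent\emph{Step 1: an exact formula for $z$.}
Put $F_i=\sum_{l\in L_i}f_{l,h_i+2}$ and $G=\sum_{l\in L_j}f_{l,2}$. We claim that during slot $i$
\begin{equation}\label{eq:dz}
\Lambda_{l,i}(u)=BZ_{i-1}\ \text{ for all }l\in L_i,\qquad\text{and hence}\qquad dz=B(F_i-KG)\,dZ .
\end{equation}
Assume this for the earlier slots. Take a particle that lies in $Q\cap\supp\varphi_{l,h_{i-1}}$ at some time in slot $i$, where $l\in L_i$. Since time $\hat t_j$ its depth has been in $(l-2,l+1)$, and its slope has been in $(2^{h_{i-1}-2},2^{h_{i-1}+2})$.

It therefore started in $S(n,n';H_j)$, where $w=B$. Near its path, $F_1=\dots=F_{i-1}=1$, while all profiles in $F_i$ and $G$ vanish. So $\nabla z=0$ along the path, and the present value of $z$ there is $B(Z_{i-1}-1)$. By \eqref{eq:transport}, $w=BZ_{i-1}$ at the particle. This proves \eqref{eq:dz}.

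At the end of the last slot the same argument applies to a particle in $S(n+2j+1,n'-2j-1;1)$. Near its path all the $F_i$ and $G$ equal $1$. Its vorticity is therefore
\[
B':=B+B(1-K)(Z_j-1)=KB(1-Z_j)+BZ_j .
\]

\smallskip\noindent\emph{Step 2: bounds on $E_j$.}
By \eqref{eq:vbound}, $|v\cdot\nabla f_{l,h}|\le Cn'\|w\|_{L^\infty}$ for each profile used. In each of the sums $F_i$ and $G$, at most two profiles are nonzero at any point. On $E_j$, \eqref{eq:dz} thus gives
\[
|z|\le2^{j+2}KB,\qquad|v\cdot\nabla z|\le C2^jKB\,n'\|w\|_{L^\infty}.
\]
By \eqref{eq:slow} and \eqref{eq:transport},
\[
\|w-z\|_{L^\infty}\le3B+C2^{-j^2+12j}B\le4B .
\]
In particular $\|w\|_{L^\infty}$ does not reach $2^{j+4}KB$.

At the end of the last slot put $w'=KB(1-Z_j)G$ and $w''=w-w'$. Since $|Z_j|\le\varrho^j$, the assertions about $B'$ and $w'$ hold. Finally,
\[
|w''|\le4B+j2^{j+1}B\le4^jB\le2^{-j}B'\le B'/n'. \qedhere
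\]
\end{proof}

\begin{proposition}\label{prop:cascade}
Suppose that $w_0$ is odd and satisfies \eqref{eq:state} with $j=j_0$ and $B=1$. Then almost surely on $E=\bigcap_{j\ge j_0}E_j$ we have $\|w(\hat t_j)\|_{L^\infty}\ge A_j/2$ whenever $\hat t_j\le\tau$. Consequently $\tau<c^{-1}(t_*)\le2t_*$ on $E$. Moreover $\Prb(E)\to1$ as $j_0\to\infty$, uniformly in the clock.
\end{proposition}

\begin{proof}
We show by induction that \eqref{eq:state} holds at time $\hat t_j$ with a value $B_j$, where $|B_{j+1}/(K_jB_j)-1|\le\varrho^j$. For large $j_0$ this keeps $B_j/A_j$ in $[0.9,1.1]$.

Given \eqref{eq:state}, apply Lemma \ref{lem:amp} and put $B_{j+1}=B'$. By its conclusion and \eqref{eq:room}, the hypotheses of Lemma \ref{lem:stretch} hold with
\[
n=n_j+2j+1,\qquad N=N_j-4j-2,\qquad h=H_{j+1},\qquad B=B_{j+1}.
\]
The rest of the stage is unforced. Its duration, multiplied by $B_{j+1}$, lies between $\frac34\cdot\frac{0.9}{1.05}\,\mu>\mu/2$ and $\frac34\cdot\frac{1.1}{0.95}\,\mu<\mu$. Lemma \ref{lem:stretch} and \eqref{eq:room} give $w=B_{j+1}$ on $S(n_{j+1},n'_{j+1};H_{j+1})$ at time $\hat t_{j+1}$. The bound $\|w\|_{L^\infty}\le3B_{j+1}$ is preserved by the unforced flow. This completes the induction.

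Since $A_j\to\infty$ and $u(\cdot\wedge\tau)$ is continuous in $X_{m,p}$, we must have $\tau<c^{-1}(t_*)$. The last assertion follows from \eqref{eq:Ej}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:blowup}}
Fix an odd $\bar w\in C_c^\infty(\DD)$ with $|\bar w|\le1$ which vanishes for $|x|\le1$ and is not a steady state. Let $u_0=V[w_0]$, where
\[
w_0=\bar w+\sum_{l=n_{j_0}}^{n'_{j_0}}f_{l,H_{j_0}} .
\]
This datum is smooth and satisfies the hypothesis of Proposition \ref{prop:cascade}. Also $|w_0|\le1$, and $u_0\to\bar u:=V[\bar w]$ in $L^2$ as $j_0\to\infty$.

\smallskip\noindent\emph{Part (i).}
By Lemma \ref{lem:T}, $\sigma(t,u)=\TT(t)u$ is admissible and satisfies \eqref{eq:H1} for every $q\in[2,\infty)$. For $t\le t_j$ we have $\|\curl\TT(t)u\|_{C^1}\le C_j\|w\|_{L^2}$. So Lemma \ref{lem:Lq} and Theorem \ref{thm:crit} give $\xi\ge t_*$ almost surely.

Apply Proposition \ref{prop:cascade} with $c(t)=t$ and with stopping times increasing to $\xi$. On $E$ we get $\xi=t_*$ and $\|w(t_j)\|_{L^\infty}\to\infty$. It remains to take $j_0$ large.

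\smallskip\noindent\emph{Part (ii).}
Here the solution supplies its own clock. In this part, integrals and derivatives are taken in the original coordinates of $\DD$. Let $\varphi=\bar u\cdot\nabla\bar w\not\equiv0$, and for divergence-free $u$ put
\[
\mathcal Q(u)=\int_\DD w\,u\cdot\nabla\varphi=-\int_\DD u\otimes u:\nabla\nabla^\perp\varphi .
\]
This quadratic form is continuous on $L^2$, and $\mathcal Q(\bar u)=-\|\varphi\|_{L^2}^2$. So $|\mathcal Q(u_0)|$ is bounded below for large $j_0$. Define
\[
\mathfrak c(u)=\frac1{\mathcal Q(u_0)}\int_\DD(\curl u-w_0)\,\varphi,\qquad\sigma(u)=\TT(\mathfrak c(u))\,u .
\]
The functional $\mathfrak c$ is Lipschitz on $L^1$, so \eqref{eq:tame} follows from \eqref{eq:Tsmooth}. This also gives uniqueness. If we keep only the first stage of $\TT$, the resulting coefficient has finite rank and smooth kernels, and is admissible. Its solution, stopped before $\mathfrak c(u)$ exceeds $t_{j_0+1}$, provides a local solution for $\sigma$.

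Now let $(u,\tau)$ be any local solution. Since $\curl\sigma(u)$ vanishes on $\supp\varphi$,
\[
d\,\mathfrak c(u)=\frac{\mathcal Q(u)}{\mathcal Q(u_0)}\,dt,\qquad\mathfrak c(u_0)=0 .
\]
Let $\tau'$ be the minimum of $\tau$ and the first time at which $|\mathcal Q(u)/\mathcal Q(u_0)-1|=1/20$. Put $c(t)=\mathfrak c(u(t))$ for $t\le\tau'$, and continue $c$ with slope $1$. Then $c$ is a clock and $(u,\tau')$ solves \eqref{eq:clock}. By Proposition \ref{prop:cascade}, $\tau'<2t_*$ on $E$.

We have $\|u\cdot\nabla u\|_{L^2}\le C\|w\|_{L^4}^2$. Lemma \ref{lem:T} and Lemma \ref{lem:Lq} with $q=4$ therefore give
\[
\E\sup_{t\le\tau\wedge2t_*}\|u(t)-u_0\|_{L^2}\le Ct_*^{1/2},
\]
with $C$ independent of $j_0$. Hence $\Prb(\tau'<\tau\wedge2t_*)\le Ct_*^{1/2}$, and
\[
\Prb(\tau<2t_*)\ge\Prb(E)-Ct_*^{1/2}.
\]
Taking $j_0$ large completes the proof. \qed

\section{Linear multiplicative noise in three dimensions}\label{sec:3d}

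\begin{proof}[Proof of Theorem \ref{thm:3d}]
We combine the exponential substitution of \cite{GV} with a standard change of time. Let $U$ be the deterministic solution on $[0,T_*)$, and put
\[
\rho_t=e^{\alpha W_t-\alpha^2t/2},\qquad A_t=\int_0^t\rho_s\,ds .
\]
Since $d\rho=\alpha\rho\,dW$, the process $u(t)=\rho_tU(A_t)$ satisfies
\[
du=\alpha u\,dW-\rho_t^2P(U\cdot\nabla U)(A_t)\,dt=\alpha u\,dW-P(u\cdot\nabla u)\,dt
\]
as long as $A_t<T_*$. If $A_t$ reaches $T_*$ in finite time, then \eqref{eq:max} holds at that time. By uniqueness $u$ is the maximal solution, and $\{\xi=\infty\}=\{A_\infty\le T_*\}$.

Dufresne's identity \cite{Du} states that $\int_0^\infty e^{2(W_s-s)}\,ds$ has the law of $1/(2\mathbf e)$, where $\mathbf e$ is exponential with mean one. By Brownian scaling, $A_\infty$ has the law of $2/(\alpha^2\mathbf e)$. It is independent of $\mathcal F_0$, which gives the identity. The inequality follows from the classical bound $T_*\ge c/\|u_0\|_{W^{m,p}}$ \cite{Te}.
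\end{proof}

\appendix
\section{The velocity near the hyperbolic point}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Normalize $\|w\|_{L^\infty}=1$, so that $|\psi|\le C$, and put $r=|x|$. Extend $\psi$ and $F=Jw$ oddly across $\{x_2=0\}$. Then $\Delta\psi=F$ in the unit disk.

Write $\psi=\psi^{in}+\psi^{out}+\psi^0$. Here $\psi^{in}$ and $\psi^{out}$ are the Newtonian potentials of $F1_{\{|y|<2r\}}$ and $F1_{\{2r<|y|<1\}}$, and $\psi^0$ is bounded and harmonic in the unit disk. All three are odd in each variable. So their $\partial_2$ derivatives vanish on $\{x_1=0\}$, and their $\partial_1$ derivatives vanish on $\{x_2=0\}$.

For $|z|\le r$ we have $|\nabla^2\psi^0(z)|\le C$. Using $J(y)=J(0)+O(|y|)$, we also have
\[
\partial_1\partial_2\psi^{out}(z)=-\frac4\pi\int_{Q\cap\{2r<|y|<1\}}\frac{y_1y_2}{|y|^4}F\,dy+O\Bigl(r\int_{|y|>2r}\frac{dy}{|y|^3}\Bigr)=-J(0)\II(r)+O(1).
\]
The usual bounds for the potential of a bounded function, rescaled to radius $r$, give $|\nabla\psi^{in}|\le Cr$ and
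\[
|\partial_2\psi^{in}(x)|=|\partial_2\psi^{in}(x)-\partial_2\psi^{in}(0,x_2)|\le Cx_1\bigl(1+\log(r/x_1)\bigr).
\]
Integrating $\partial_1\partial_2(\psi^{out}+\psi^0)$ from the two axes, we find
\[
\partial_2\psi(x)=-J(0)x_1\II(r)+O\bigl(x_1\log(2+\kappa)\bigr),\qquad-\partial_1\psi(x)=J(0)x_2\II(r)+O(r).
\]
Divide by $J(x)=J(0)+O(r)$ and use $r|\II(r)|\le C$.
\end{proof}

\end{document}
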